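\documentclass[12pt]{article}

\title{Persistence stability from pairs of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
  \newtheorem{remark}[equation]{Remark}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Hgr}{\operatorname{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\jmp}{\mathsf{J}}
\newcommand{\bottle}{\mathrm{d_b}}
\newcommand{\gh}{\mathrm{d_{GH}}}
\newcommand{\haus}{\mathrm{d_H}}
\newcommand{\Rips}{\operatorname{\mathbb{R}\mathrm{ips}}}
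\newcommand{\Cech}{\operatorname{\check{\mathbb{C}}\mathrm{ech}}}
\newcommand{\Dowk}{\operatorname{\mathbb{D}\mathrm{ow}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{Vietoris--Rips}
\newcommand{\vc}{\v{C}ech}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chazal, de~Silva and Oudot that the \vr\ and \vc\ persistence diagrams of totally bounded metric spaces are stable in the Gromov--Hausdorff distance. The algebraic stability theorem is not used. We read the diagram as the relative position of two flags in one vector space, and move these flags one at a time. The matching comes from the symmetry of a single quotient, with no finiteness hypothesis, interval decomposition or interpolation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A persistence diagram computed from a sample says something about the sampled space only if nearby spaces have nearby diagrams. The basic guarantee of this kind concerns two complexes on a metric space~$X$. For $a \in \Rr$ and a finite nonempty set $\sigma \subseteq X$, they are defined by
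\begin{align*}
\sigma \in \Rips(X)_a
&\;\Leftrightarrow\;
d_X(x,x') \leq a \text{ for all $x,x' \in \sigma$},
\\
\sigma \in \Cech(X)_a
&\;\Leftrightarrow\;
\text{some $w \in X$ satisfies $d_X(x,w) \leq a$ for all $x \in \sigma$}.
\end{align*}
Chazal, de~Silva and Oudot~\cite[Theorem~5.2]{cdso} proved that for totally bounded $X,Y$ the persistence diagrams are well defined and satisfy
\begin{equation}
\tag{*}
\bottle(\dgm(\Rips(X)), \dgm(\Rips(Y))) \leq 2\,\gh(X,Y),
\end{equation}
and likewise for $\Cech$. For finite spaces, (*) is due to Chazal et~al.~\cite{ccgmo}.

The proof in~\cite{cdso} constructs an interleaving and passes it to the algebraic stability theorem for q-tame modules~\cite{ccggo,cdsgo}. Most of the difficulty lies in that theorem. Its proof in~\cite{cdsgo}, descended from~\cite{cseh}, joins the two modules by a path, follows the diagram along it by a box inequality, and ends with a compactness argument for matchings. Bauer and Lesnick~\cite{bl} and Bjerkevik~\cite{bjerkevik} gave more direct proofs, by induced matchings and by Hall's theorem respectively. Both start from interval decompositions, so q-tame modules need further structure theory~\cite{ccbds}. G\"ulen and McCleary~\cite{gm} treat constructible modules by Galois connections. Recently Moy~\cite{moy} gave a proof by matrix reduction for modules of finite type, which he extends first to locally finite and then to q-tame modules.

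For finite spaces there is another route. M\'emoli~\cite{memoli} pulls both filtrations back to a common vertex set. One can then interpolate between them and track the output of the persistence algorithm~\cite{csem,st}.

In this paper we prove the full theorem directly. Beyond linear algebra and the compactness of a rectangle, we use two textbook facts: a simplex is acyclic, and contiguous maps agree on homology. The steps are as follows:
\begin{itemize}
\item We express the number of diagram points in a rectangle in terms of cycles and boundaries --- Section~\ref{sec:diagrams}.
\item We show that the relative position of two flags in an arbitrary vector space is stable. This is the heart of the proof, and takes two paragraphs --- Section~\ref{sec:flags}.
\item We use a correspondence to put the cycles and boundaries of both spaces into one vector space, where that result applies --- Section~\ref{sec:correspondences}.
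\item We deduce (*), together with its versions for \vc\ and Dowker complexes --- Section~\ref{sec:stability}.
\end{itemize}

Several ingredients are borrowed. The pullback is M\'emoli's~\cite{memoli}, the rectangle measure is from~\cite{cdsgo}, rounding to a grid appears in~\cite{ccggo}, and the sampling argument for tameness is that of~\cite{cdso}. Diagrams are described through intersections of cycle and boundary spaces in~\cite{ghp,mp}, and bars of length zero are retained in~\cite{uz}. The closest precedent for our matching is~\cite{bl}, where births and deaths are also moved separately, by factoring a morphism through its image. Our contribution is to obtain each of these two moves from Zassenhaus's butterfly identity, in a form that applies as it stands to infinite complexes.

\begin{remark}
Why do infinite complexes cause no extra work? Their homology can be infinite dimensional even when $X$ is compact~\cite[Section~5.2]{cdso}. But the matching argument only ever adds dimensions, so it is valid for infinite cardinals. Subtraction, and hence tameness, enters only through the definition of the persistence diagram.
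\end{remark}

\section{Filtered complexes and persistence diagrams}
\label{sec:diagrams}

We fix a field of coefficients. The symbol $\Hgr$ denotes simplicial homology, either in one fixed degree or summed over all degrees; the proofs are the same. Vertex sets and metric spaces are nonempty.

The \textbf{full simplex} on a set~$X$ is the complex of all finite nonempty subsets of~$X$. By a \textbf{filtered complex} on~$X$ we mean an increasing family $\Ss = (\Ss_a)_{a \in \Rr}$ of subcomplexes of the full simplex, which is empty for $a \ll 0$ and whose union is the full simplex. Both $\Rips(X)$ and $\Cech(X)$ are examples.\footnote{We take the defining conditions literally, so these complexes are empty for $a<0$. Keeping the vertices at negative scales would destroy the tameness of $\Hgr_0$ for infinite~$X$.} We call $\Ss$ \textbf{q-tame} if $\Hgr(\Ss_a) \to \Hgr(\Ss_b)$ has finite rank for all $a<b$.

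Let $V$ be the space of reduced cycles of the full simplex (so in degree zero the coefficients sum to zero). Let $B_a \subseteq Z_a \subseteq V$ be the boundaries and reduced cycles of~$\Ss_a$. Since chains are finite and the full simplex is acyclic,
\begin{equation}
\label{eq:exhaust}
Z_a = B_a = 0 \;\text{ for $a \ll 0$},
\qquad
\bigcup_a Z_a = \bigcup_a B_a = V.
\end{equation}
The map on reduced homology induced by $\Ss_a \subseteq \Ss_b$ has rank $r(a,b) = \dim\, (Z_a+B_b)/B_b$.

Suppose that $\Ss$ is q-tame. A \textbf{rectangle} is a set $R = [a,b] \times [c,d]$ with $a<b<c<d$, and its \textbf{measure} is
\[
\mu(R) = r(b,c) - r(a,c) - r(b,d) + r(a,d).
\]
For $t>b$, the difference $r(b,t)-r(a,t)$ is the dimension of
\[
(Z_b+B_t)/(Z_a+B_t) \;\cong\; Z_b/(Z_a + (Z_b \cap B_t)).
\]
Subtracting the case $t=d$ from the case $t=c$ gives
\begin{equation}
\label{eq:measure}
\mu(R) = \dim \frac{Z_a + (Z_b \cap B_d)}{Z_a + (Z_b \cap B_c)} \;\geq\; 0.
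\end{equation}

\begin{definition}
The \textbf{persistence diagram} $\dgm(\Ss)$ is the multiset containing each point $x=(p,q)$, for real $p<q$, with multiplicity
\[
m(x) = \min \{ \mu(R) \,:\, \text{$R$ is a rectangle with $x$ in its interior} \}.
\]
If $\Hgr$ includes degree zero, it also contains the point $(a_0,\infty)$, where $a_0 = \inf\{a : \Ss_a \neq \emptyset\}$.
\end{definition}

\begin{remark}
This is the diagram $\dgm(\Hgr(\Ss))$ used in~\cite{cdso}. That diagram is obtained by forgetting the decorations of a multiset with $\mu(R)$ decorated points in each rectangle~$R$~\cite{cdsgo}. Taking small rectangles around~$x$ shows that its multiplicity there is~$m(x)$. Reduced homology contributes no points at infinity: by~\eqref{eq:exhaust} and q-tameness, $r(a,b)=0$ when $a \ll 0$, and also when $b$ is large enough in terms of~$a$. Passing to unreduced $\Hgr_0$ adds~$1$ to $r(a,b)$ whenever $\Ss_a \neq \emptyset$. This cancels in~$\mu(R)$ and contributes exactly the point $(a_0,\infty)$.
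\end{remark}

\begin{lemma}[counting]
\label{lemma:counting}
Every rectangle~$R$ satisfies
\[
\sum_{x \in \operatorname{int} R} m(x) \;\leq\; \mu(R) \;\leq\; \sum_{x \in R} m(x).
\]
Hence $\dgm(\Ss)$ is countable, and it has exactly $\mu(R)$ points in~$R$ if it has none on the boundary of~$R$.
\end{lemma}

\begin{proof}
The measure is nonnegative, and its defining formula is additive when a rectangle is cut horizontally or vertically. Given finitely many rectangles~$R_i$, cut along all their sides and those of~$R$. This shows that $\sum \mu(R_i) \leq \mu(R)$ if the $R_i$ are disjoint and lie in~$R$, and that $\mu(R) \leq \sum \mu(R_i)$ if they cover~$R$.

For the first inequality, surround any finite set of interior points by small disjoint rectangles. For the second, surround each $x \in R$ by a rectangle of measure~$m(x)$, and use compactness to select finitely many that cover~$R$.
\end{proof}

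Distances in the plane are taken in the $\ell^\infty$ norm, and $(p,\infty)$ is at distance $|p-p'|$ from $(p',\infty)$. A \textbf{$\delta$-matching} of two multisets is a partial bijection in which matched points are within~$\delta$ of each other and unmatched points are within~$\delta$ of the diagonal. The \textbf{bottleneck distance}~$\bottle$ is the infimum of the~$\delta$ for which one exists. The composite of a $\delta$-matching and a $\delta'$-matching is a $(\delta+\delta')$-matching.

\section{Pairs of flags}
\label{sec:flags}

In this section $V$ is any vector space, and multiplicities are cardinal numbers. Fix a grid $\Gamma = \theta + h\Zz$ with $h>0$, and a positive integer multiple~$\e$ of~$h$.

A \textbf{flag} in~$V$ is an increasing family of subspaces $F = (F_s)_{s \in \Gamma}$ which is zero for $s \ll 0$ and has union~$V$. Its multiset of \textbf{jumps} $\jmp(F)$ contains each $s \in \Gamma$ with multiplicity $\dim F_s/F_{s-h}$. Bases of these quotients lift to a basis of~$V$, so $\jmp(F)$ has $\dim V$ elements.

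A second flag~$G$ induces a flag in each quotient $F_s/F_{s-h}$, whose term of index~$t$ is the image of $F_s \cap G_t$.

\begin{definition}
The \textbf{relative position} $\jmp(F,G)$ is the multiset in $\Gamma \times \Gamma$ whose column over~$s$ consists of the jumps of the flag induced by~$G$ in $F_s/F_{s-h}$.
\end{definition}

Thus the multiplicity of $(s,t)$ in $\jmp(F,G)$ is the dimension of
\begin{equation}
\label{eq:butterfly}
\frac{F_{s-h} + (F_s \cap G_t)}{F_{s-h} + (F_s \cap G_{t-h})}
\;\cong\;
\frac{F_s \cap G_t}{(F_{s-h} \cap G_t) + (F_s \cap G_{t-h})}.
\end{equation}
This is the butterfly identity: $F_s \cap G_t$ maps onto the left-hand side, and the kernel is the denominator on the right. The right-hand side makes two facts evident.
\begin{itemize}
\item[(i)] $\jmp(G,F)$ is the transpose of $\jmp(F,G)$.
\item[(ii)] The point $(s,t)$ does not occur in $\jmp(F,G)$ if $F_s \subseteq G_{t-h}$ or $G_t \subseteq F_{s-h}$.
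\end{itemize}

Two flags $F,F'$ are \textbf{$\e$-close} if $F_s \subseteq F'_{s+\e}$ and $F'_s \subseteq F_{s+\e}$ for all~$s$. We first compare single flags, for which the relative position is itself the matching.

\begin{lemma}[one flag]
\label{lemma:one-flag}
If $F,F'$ are $\e$-close, then there is a bijection $\jmp(F) \to \jmp(F')$ moving each point by at most~$\e$.
\end{lemma}

\begin{proof}
The multiset $\jmp(F,F')$ has $\dim F_s/F_{s-h}$ points in column~$s$ and, by~(i), it has $\dim F'_t/F'_{t-h}$ points in row~$t$. So its two coordinate projections give bijections onto $\jmp(F)$ and~$\jmp(F')$. If $t>s+\e$ then $F_s \subseteq F'_{s+\e} \subseteq F'_{t-h}$, and if $s>t+\e$ then likewise $F'_t \subseteq F_{s-h}$. By~(ii), every point $(s,t)$ of $\jmp(F,F')$ therefore has $|s-t| \leq \e$.
\end{proof}

\begin{proposition}[two flags]
\label{prop:two-flags}
If $F,F'$ are $\e$-close and $G,G'$ are $\e$-close, then there is a bijection $\jmp(F,G) \to \jmp(F',G')$ moving each point by at most~$\e$.
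\end{proposition}

\begin{proof}
The flags induced by $G$ and~$G'$ in $F_s/F_{s-h}$ are $\e$-close, since intersections and images preserve inclusions. Applying Lemma~\ref{lemma:one-flag} in each column gives a bijection $\jmp(F,G) \to \jmp(F,G')$ that moves points vertically by at most~$\e$. By~(i), the same argument in each row gives a bijection $\jmp(F,G') \to \jmp(F',G')$ that moves points horizontally by at most~$\e$. The composite changes each coordinate by at most~$\e$.
\end{proof}

\section{Correspondences}
\label{sec:correspondences}

\subsection{Filtered complexes on a common vertex set}

Filtered complexes $\Ss,\Ss'$ on the same set are \textbf{$\e$-close} if $\Ss_a \subseteq \Ss'_{a+\e}$ and $\Ss'_a \subseteq \Ss_{a+\e}$ for all $a \in \Rr$.

\begin{proposition}
\label{prop:common}
If $\Ss,\Ss'$ are q-tame and $\e$-close, with $\e>0$, then $\bottle(\dgm(\Ss),\dgm(\Ss')) \leq \e$.
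\end{proposition}

\begin{proof}
The points at infinity, if present, are within~$\e$ of each other. We match them and consider only finite points from now on. Let $h = \e/n$ for a positive integer~$n$. The diagrams are countable, so we may choose $\Gamma = \theta + h\Zz$ to contain no coordinate of any of their points. By~\eqref{eq:exhaust}, the reduced cycles and boundaries of the two complexes, restricted to~$\Gamma$, form flags $Z,B$ and $Z',B'$ in the same space~$V$.

We claim that there is an $h$-matching between $\dgm(\Ss)$ and $\jmp(Z,B)$. For $s,t \in \Gamma$ with $t \geq s+2h$, the cell $R = [s-h,s] \times [t-h,t]$ is a rectangle. It contains exactly $\mu(R)$ points of $\dgm(\Ss)$, by Lemma~\ref{lemma:counting}. Comparing \eqref{eq:measure} with~\eqref{eq:butterfly}, we see that $\mu(R)$ is also the multiplicity of the corner $(s,t)$ in $\jmp(Z,B)$. Match the points in each such cell to the copies of its corner.

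Any remaining point $(p,q)$ of $\dgm(\Ss)$ lies in a cell with $t \leq s+h$, so $0<q-p<2h$. Any remaining point $(s,t)$ of $\jmp(Z,B)$ has $s \leq t \leq s+h$, because $t<s$ implies $B_t \subseteq Z_{s-h}$, which is excluded by~(ii). All these points are within~$h$ of the diagonal, proving the claim.

The same holds for~$\Ss'$. Since $Z,Z'$ are $\e$-close and so are $B,B'$, Proposition~\ref{prop:two-flags} supplies the middle link in the chain of matchings
\[
\dgm(\Ss)
\;\overset{h}{\longleftrightarrow}\;
\jmp(Z,B)
\;\overset{\e}{\longleftrightarrow}\;
\jmp(Z',B')
\;\overset{h}{\longleftrightarrow}\;
\dgm(\Ss').
\]
The bottleneck distance is thus at most $\e + 2\e/n$ for every~$n$.
\end{proof}

\subsection{Pulling back to a correspondence}

Let $\pi : C \to X$ be a surjection and $K$ a subcomplex of the full simplex on~$X$. The \textbf{pullback} $\pi^*K$ consists of the finite sets $\sigma \subseteq C$ with $\pi(\sigma) \in K$. A filtered complex is pulled back term by term.

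\begin{lemma}[pullback]
\label{lemma:pullback}
The map $\pi$ induces an isomorphism $\Hgr(\pi^*K) \to \Hgr(K)$, compatible with inclusions of complexes. Hence $\pi^*\Ss$ is q-tame if and only if $\Ss$ is, and then the two have the same diagram.
\end{lemma}

\begin{proof}
Choose $j : X \to C$ with $\pi j = \mathrm{id}$; it is a simplicial map $K \to \pi^*K$. For $\sigma \in \pi^*K$, the set $\sigma \cup j\pi(\sigma)$ has image~$\pi(\sigma)$, so it belongs to $\pi^*K$. This says that $j\pi$ is contiguous to the identity, so it induces the identity on homology~\cite[\S12]{munkres}. Compatibility holds because $\pi$ commutes with inclusions.
\end{proof}

A \textbf{correspondence} between $X$ and~$Y$ is a set $C \subseteq X \times Y$ whose projections $\pi_X,\pi_Y$ are both surjective. For metric spaces, its \textbf{distortion} $\dis(C)$ is the supremum of $|d_X(x,x') - d_Y(y,y')|$ over $(x,y),(x',y') \in C$, and the Gromov--Hausdorff distance is $\gh(X,Y) = \half \inf_C \dis(C)$.

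\begin{lemma}[\vr\ and \vc\ comparison]
\label{lemma:close}
If $\dis(C) \leq \e$, then $\pi_X^*\Rips(X)$ and $\pi_Y^*\Rips(Y)$ are $\e$-close. So are $\pi_X^*\Cech(X)$ and $\pi_Y^*\Cech(Y)$.
\end{lemma}

\begin{proof}
Let $\sigma \subseteq C$ be finite and nonempty. The diameters of $\pi_X(\sigma)$ and $\pi_Y(\sigma)$ differ by at most~$\e$, which is the first assertion. For the second, suppose that every point of $\pi_X(\sigma)$ is within~$a$ of~$w \in X$, and pick $(w,w') \in C$. Then every point of $\pi_Y(\sigma)$ is within $a+\e$ of~$w'$. The other inclusion is symmetric.
\end{proof}

\section{Stability for totally bounded spaces}
\label{sec:stability}

\subsection{Rips and \vc\ complexes}

A metric space is \textbf{totally bounded} if, for each $\delta>0$, finitely many balls of radius~$\delta$ cover it. We use this hypothesis only to ensure that the diagrams exist.

\begin{proposition}
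\label{prop:tame}
For totally bounded~$X$, the filtered complexes $\Rips(X)$ and $\Cech(X)$ are q-tame.
\end{proposition}

\begin{proof}
Given $a<b$, put $\e = \half(b-a)$ and choose a finite set $Y \subseteq X$ such that every point of~$X$ is within $\half\e$ of~$Y$. The pairs $(x,y) \in X \times Y$ with $d_X(x,y) \leq \half\e$ form a correspondence of distortion at most~$\e$. Let $\Ss,\Tt$ be the pullbacks to it of the Rips (or \vc) complexes of $X,Y$. Lemma~\ref{lemma:close} gives $\Ss_a \subseteq \Tt_{a+\e} \subseteq \Ss_b$. By Lemma~\ref{lemma:pullback}, the middle term has the homology of a finite complex. Hence $\Hgr(\Ss_a) \to \Hgr(\Ss_b)$ has finite rank, and by the same lemma so does the corresponding map for~$X$.
\end{proof}

\begin{theorem}
\label{thm:main}
Any two totally bounded metric spaces $X,Y$ satisfy
\begin{align*}
\bottle(\dgm(\Rips(X)), \dgm(\Rips(Y))) &\leq 2\,\gh(X,Y),
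\\
\bottle(\dgm(\Cech(X)), \dgm(\Cech(Y))) &\leq 2\,\gh(X,Y).
\end{align*}
\end{theorem}

\begin{proof}
The diagrams exist by Proposition~\ref{prop:tame}. Given $\e > 2\,\gh(X,Y)$, pull the complexes back to a correspondence of distortion at most~$\e$. Their diagrams are unchanged (Lemma~\ref{lemma:pullback}) and they become $\e$-close (Lemma~\ref{lemma:close}). By Proposition~\ref{prop:common}, the bottleneck distance is at most~$\e$.
\end{proof}

\subsection{Dowker complexes and ambient \vc\ complexes}

The proof of the main theorem is complete. We add that the other diagram bound in~\cite{cdso} follows in the same way. Let $\Lambda : L \times W \to \Rr$ be bounded below. The \textbf{Dowker complex} $\Dowk(\Lambda)$ is the filtered complex on~$L$ which contains~$\sigma$ at scale~$a$ if some $w \in W$ has $\Lambda(l,w) \leq a$ for all $l \in \sigma$. Call $\Lambda$ \textbf{precompact} if either of the families $(\Lambda(l,\cdot))_{l \in L}$, $(\Lambda(\cdot,w))_{w \in W}$ is totally bounded in the supremum distance.

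\begin{theorem}
\label{thm:dowker}
If $\Lambda$ is precompact, then $\Dowk(\Lambda)$ is q-tame. Suppose that $\Lambda' : L' \times W' \to \Rr$ is also bounded below and precompact, that $\e>0$, and that $C \subseteq L \times L'$ and $D \subseteq W \times W'$ are correspondences with
\begin{equation}
\label{eq:dowker}
|\Lambda(l,w) - \Lambda'(l',w')| \leq \e
\quad
\text{for all $(l,l') \in C$, $(w,w') \in D$}.
\end{equation}
Then $\bottle(\dgm(\Dowk(\Lambda)), \dgm(\Dowk(\Lambda'))) \leq \e$.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:dowker} makes the two pullbacks to~$C$ $\e$-close: as in Lemma~\ref{lemma:close}, replace the point~$w$ by any $w'$ with $(w,w') \in D$. The bound therefore follows from Lemma~\ref{lemma:pullback} and Proposition~\ref{prop:common}, once tameness is known.

For tameness, precompactness provides for each $\e>0$ a restriction $\Lambda'$ of~$\Lambda$ satisfying~\eqref{eq:dowker}, with $L'$ or~$W'$ finite. As in Proposition~\ref{prop:tame}, it suffices that each $\Dowk(\Lambda')_a$ have finite-dimensional homology. This is clear if $L'$ is finite. If $W'$ is finite, then $\Dowk(\Lambda')_a$ is the pullback of a finite complex under the map $l \mapsto \{ w \in W' : \Lambda'(l,w) \leq a \}$ from $L'$ onto its image, and Lemma~\ref{lemma:pullback} applies.
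\end{proof}

For subsets $L,W$ of a metric space, the \textbf{ambient \vc\ complex} $\Cech(L,W)$ is $\Dowk(d|_{L \times W})$. By the triangle inequality, $d|_{L \times W}$ is precompact if $L$ or~$W$ is totally bounded. Given $\e$ greater than the Hausdorff distance $\haus(L,L')$, take $C = \{(l,l') : d(l,l')<\e\}$ and let $D$ be the identity on~$W$. Theorem~\ref{thm:dowker} then gives
\[
\bottle(\dgm(\Cech(L,W)), \dgm(\Cech(L',W))) \leq \haus(L,L')
\]
whenever $W$ is totally bounded or both $L,L'$ are. This is \cite[Theorem~5.6]{cdso}.

\begin{thebibliography}{99}

\bibitem{bl}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{J. Comput. Geom.} 6(2):162--191, 2015.

\bibitem{bjerkevik}
H.~B.~Bjerkevik.
On the stability of interval decomposable persistence modules.
\emph{Discrete Comput. Geom.} 66:92--121, 2021.

\bibitem{ccggo}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J.~Guibas and S.~Y.~Oudot.
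Proximity of persistence modules and their diagrams.
In \emph{Proc. 25th Symposium on Computational Geometry}, 237--246, 2009.

\bibitem{ccgmo}
F.~Chazal, D.~Cohen-Steiner, L.~J.~Guibas, F.~M\'emoli and S.~Y.~Oudot.
Gromov--Hausdorff stable signatures for shapes using persistence.
\emph{Comput. Graph. Forum} 28(5):1393--1403, 2009.

\bibitem{ccbds}
F.~Chazal, W.~Crawley-Boevey and V.~de~Silva.
The observable structure of persistence modules.
\emph{Homology Homotopy Appl.} 18(2):247--265, 2016.

\bibitem{cdsgo}
F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot.
\emph{The Structure and Stability of Persistence Modules}.
Springer, 2016. arXiv:1207.3674.

\bibitem{cdso}
F.~Chazal, V.~de~Silva and S.~Oudot.
Persistence stability for geometric complexes.
\emph{Geom. Dedicata} 173:193--214, 2014. arXiv:1207.3885.

\bibitem{cseh}
D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer.
Stability of persistence diagrams.
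\emph{Discrete Comput. Geom.} 37:103--120, 2007.

\bibitem{csem}
D.~Cohen-Steiner, H.~Edelsbrunner and D.~Morozov.
Vines and vineyards by updating persistence in linear time.
In \emph{Proc. 22nd Symposium on Computational Geometry}, 119--126, 2006.

\bibitem{ghp}
R.~Ghrist and G.~Henselman-Petrusek.
Saecular persistence.
arXiv:2112.04927, 2021.

\bibitem{gm}
A.~B.~G\"ulen and A.~McCleary.
Galois connections in persistent homology.
arXiv:2201.06650, 2022.

\bibitem{mp}
A.~McCleary and A.~Patel.
Edit distance and persistence diagrams over lattices.
arXiv:2010.07337, 2020.

\bibitem{memoli}
F.~M\'emoli.
A distance between filtered spaces via tripods.
arXiv:1704.03965, 2017.

\bibitem{moy}
M.~Moy.
Matrix algebra for persistence modules yields a proof of the isometry theorem.
arXiv:2608.18517, 2026.

\bibitem{munkres}
J.~R.~Munkres.
\emph{Elements of Algebraic Topology}.
Addison-Wesley, 1984.

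\bibitem{st}
P.~Skraba and K.~Turner.
Notes on an elementary proof for the stability of persistence diagrams.
arXiv:2103.10723, 2021.

\bibitem{uz}
M.~Usher and J.~Zhang.
Persistent homology and Floer--Novikov theory.
\emph{Geom. Topol.} 20:3333--3430, 2016.

\end{thebibliography}

\end{document}
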